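# Higher Fock States and the Nonvanishing of Generalized Parton Distributions at the Crossover Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji, Mishchenko and Radyushkin found numerically that a model $q\bar qg$ Fock state makes the pion GPD nonzero at the crossover point $x=\zeta$. We prove a model-independent form of this result, with any number of radiated partons summed by QCD evolution. For any hadron and any fixed $\zeta$ and $t$, a mildly regular GPD that is nonzero somewhere in the DGLAP region can vanish at $x=\zeta$ only at isolated scales. No positivity is assumed. Consequently, the scale dependence of the quark crossover value at one skewness determines both the singlet quark and the gluon GPD for all $x>\zeta$. In the singlet and nonsinglet channels the proof extends to the next-to-leading order Compton amplitude in the conformal scheme. At leading order we also obtain, in the nonsinglet channel, an inversion formula and an explicit positive lower bound for nonnegative inputs.

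## I. Introduction

Deeply virtual Compton scattering (DVCS) gives access to the generalized parton distributions (GPDs) of a hadron [1,2]. A GPD depends on the parton momentum fraction $x$, the skewness $\zeta$, the momentum transfer $t$ and the scale $\mu$. The DGLAP region $x>\zeta$ meets the ERBL region $x<\zeta$ at the crossover point. The value of the GPD there gives the imaginary part of the leading-order (LO) DVCS amplitude.

In the light-front overlap representation [3], one parton has zero longitudinal momentum at $x=\zeta$. Wavefunctions that vanish at their end points therefore give zero. Tiburzi and Miller [4] traced a nonzero value to higher Fock components in a simple model. Ji, Mishchenko and Radyushkin [5] added one gluon to a Gaussian pion wavefunction and obtained nonzero values by numerical integration, for four values of $\zeta$ and one value of $t$. They expected the same mechanism to operate in other bound states. A recent pion calculation with a dynamical gluon [6] reaches nonzero skewness through an assumed double distribution profile.

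Such calculations do not show that a nonzero value is unavoidable. GPDs have no definite sign, so different Fock states, or quarks and gluons, could cancel at $x=\zeta$. Whether a cancellation can persist over a range of scales is the uniqueness question in the deconvolution problem of DVCS.

Freund [7] proposed using evolution to extract the GPD. Bertone et al. [8] noted that no complete argument existed. They constructed "shadow" GPDs whose contribution vanishes at one scale through next-to-leading order (NLO). Moffat et al. [9] found that the known shadow GPDs become visible after evolution. Most recently, Cloët et al. [10] analyzed a discretized NLO map. Treating it as exact, they found uniqueness up to the $D$-term within a finite double distribution basis. We know of no proof for a general class of functions.

In this work we give such a proof, using only one value of $\zeta$ and $t$. The input may contain arbitrary Fock states, and the additional radiated partons are included through evolution. The idea is that the decay rate of the crossover value at large scales measures how far the input extends into the DGLAP region. Quark and gluon contributions decay at different rates because $C_F\ne C_A$.

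Section II fixes the notation, and Section III reviews the solution of the evolution equation. In Section IV we state and prove the main result. Section V treats the pion, and Section VI gives our conclusions. Two technical steps are carried out in Appendices A and B.

## II. Kinematics and evolution in the DGLAP region

As in Ref. [5], $x$ and $\zeta$ are fractions of the initial hadron's plus-momentum. We fix $0<\zeta<1$ and $t$, and write

$$u=\frac{2x}{\zeta}-1=\cosh\theta,\qquad U=\frac2\zeta-1. \tag{1}$$

The DGLAP region is $1<u\le U$, and the crossover point is $u=1$.

Let $h_q(u)$ be a nonsinglet or singlet combination of unpolarized quark GPDs at the input scale $\mu_0$. In the singlet case we also need $h_g=H^g/\xi$, where $\xi=\zeta/(2-\zeta)$ and $H^g$ has the forward limit $xg(x)$. Both functions vanish for $u>U$.

We call the input *admissible* if $h_g$ is absolutely continuous, $h_q$ and $h_g'$ have bounded variation on $(1,\infty)$, and

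$$\int_{(1,\infty)}(u-1)^{-1/4}\,\big(|dh_q|+|dh_g'|\big)<\infty . \tag{2}$$

Thus $h_q$ and $h_g'$ may change sign, jump, be nonzero at $u=1$, and have a cusp $(u-1)^\epsilon$ with $\epsilon>1/4$.

We keep the number of flavors fixed, $1\le n_f\le6$, and define

$$a=\frac{\alpha_s(\mu)}{2\pi}=a_0e^{-b\tau},\qquad b=\frac{11}{6}C_A-\frac{n_f}{3}, \tag{3}$$

with $C_F=4/3$ and $C_A=3$. The variable $\tau$ increases with $\mu$ and vanishes at $\mu_0$. The LO anomalous dimension matrix $\gamma(N)$ has the entries

$$\begin{aligned}
\gamma_{qq}&=C_F\Big[\frac32+\frac1{N(N+1)}-2S_1(N)\Big],\\
\gamma_{qg}&=n_f\frac{N^2+N+2}{N(N+1)(N+2)},\qquad
\gamma_{gq}=C_F\frac{N^2+N+2}{(N-1)N(N+1)},\\
\gamma_{gg}&=2C_A\Big[\frac1{N(N-1)}+\frac1{(N+1)(N+2)}-S_1(N)\Big]+b .
\end{aligned} \tag{4}$$

Here $S_1(N)=\ln N+\gamma_E+O(1/N)$ is the harmonic sum. Nonsinglet combinations involve only $\gamma_{qq}$.

All functions of $N$ are considered in a half-plane $\mathrm{Re}\,N\ge c>1$, and we increase $c$ when convenient. The symbol $\int_{(c)}$ means $(2\pi i)^{-1}\int_{c-i\infty}^{c+i\infty}dN$.

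## III. Partial wave representation of the crossover value

Evolution closes on the DGLAP region, where its solution is known [11,12]. With the Legendre functions $P_N$ and $Q_N$, define

$$\psi^q_N=(1-u^2)Q_N'(u),\qquad \psi^g_N=\frac{(u^2-1)^2}{N+2}\,Q_N''(u). \tag{5}$$

The published result we use is that a pair $(V_q\psi^q_N,V_g\psi^g_N)$ keeps its form under LO evolution, with $dV/d\tau=\gamma(N)V$. These functions satisfy $\psi^q_N(1)=1$, $\partial_u\psi^g_N=-(N-1)\psi^q_N$ and

$$\omega(N)\,\psi^q_N=Q_{N-1}-Q_{N+1},\qquad \omega(N)=\frac1N+\frac1{N+1}.$$

The expansion coefficients of the input are

$$F_q(N)=-\int P_N\,dh_q,\qquad F_g(N)=\frac1{N-1}\int P_N\,dh_g' . \tag{6}$$

To see this, recall the representations

$$\begin{aligned}
P_N(\cosh\theta)&=\frac1\pi\int_{-\theta}^{\theta}\frac{e^{(N+1/2)\varphi}\,d\varphi}{\sqrt{2\cosh\theta-2\cosh\varphi}},\\
Q_N(\cosh\theta)&=\int_\theta^\infty\frac{e^{-(N+1/2)\varphi}\,d\varphi}{\sqrt{2\cosh\varphi-2\cosh\theta}} .
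\end{aligned}\tag{7}$$

The first gives $F_q(N)=\int e^{(N+1/2)\varphi}G(\varphi)\,d\varphi$, where $G$ and $h_q$ form an Abel pair:

$$\begin{aligned}
G(\varphi)&=-\frac1\pi\int_{u>\cosh\varphi}\frac{dh_q(u)}{\sqrt{2u-2\cosh\varphi}},\\
h_q(\cosh\theta)&=\int_\theta^\infty\frac{2\sinh\varphi\;G(\varphi)\,d\varphi}{\sqrt{2\cosh\varphi-2\cosh\theta}} .
\end{aligned}\tag{8}$$

This is closely related to Shuvaev's transformation [13]. Inserting the Laplace inversion of $G$ into the second line gives $h_q=\int_{(c)}\omega\psi^q_NF_q$ as a distribution. The same argument applies to $-h_g'$. The evolved quark GPD is therefore

$$h_q(u,\tau)=\int_{(c)}\omega(N)\,\psi^q_N(u)\,\big[e^{\tau\gamma(N)}F(N)\big]_q . \tag{9}$$

In a vertical strip and for $u\le U$, the square-root end points in Eq. (7) give the standard bounds

$$P_N=O\big((|N|\theta)^{-1/2}\big),\qquad \omega\psi^q_N=O(|N|^{-1/2}).$$

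Condition (2) then implies $F=O(|N|^{-1/2})$ in the strip. Since $e^{\tau\gamma}=O(|N|^{-2C_F\tau})$, Eq. (9) converges absolutely and uniformly in $u$ for $\tau>0$. We may thus take $u\to1$ under the integral.

We write the result in a form that also accommodates higher orders:

$$X(\tau)=\int_{(c)}\omega(N)\;\mathcal C(N,a)\cdot V(N,\tau),\qquad \frac{dV}{d\tau}=\hat\gamma(N,a)V,\qquad V(N,0)=F(N). \tag{10}$$

At LO, $\mathcal C=(1,0)$ and $\hat\gamma=\gamma$, and $X$ is the crossover value.

At NLO in the conformal $\overline{\rm CS}$ scheme the partial waves still do not mix [14]. There $\pi X$ is the imaginary part of the Compton form factor at $Q=\mu$. The vector $\mathcal C$ is the square bracket in Eq. (18) of Ref. [14], truncated at NLO, with $N=j+1$. Furthermore $\hat\gamma=(\gamma+a\gamma^{(1)})/(1+b_1a)$, where $\gamma^{(1)}$ is the forward two-loop matrix and $b_1>0$ accounts for two-loop running.

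We need only the following properties. Both $\hat\gamma$ and $\mathcal C$ are holomorphic for $\mathrm{Re}\,N\ge c$ and for $a$ in a complex neighborhood of $[0,a_0]$. They take their LO values at $a=0$, and uniformly in $a$,

$$\begin{gathered}
\hat\gamma_{ij}=\big[-A_i(a)\ln N+B_i(a)\big]\delta_{ij}+O(|N|^{-1/2}),\qquad \mathcal C=O(\ln^k|N|),\\
A_g(a)>A_q(a)>0\quad\text{for }0\le a\le a_0 .
\end{gathered}\tag{11}$$

These properties hold at NLO [14,15]. One has $k=2$, the remainder in $\hat\gamma$ is $O(\ln^2|N|/|N|)$, and

$$A_{q,g}(a)=2C_{F,A}\,\frac{1+a\,[C_A(67/18-\pi^2/6)-5n_f/9]}{1+b_1a}.$$

They also hold for LO evolution combined with the NLO $\overline{\rm MS}$ coefficient functions.

It follows that **$X$ is analytic in a complex neighborhood of every $\tau\ge0$.** Indeed, for real $\tau$ the Hermitian part of $\hat\gamma$ is bounded above, so the evolution matrix is bounded uniformly in $N$. Because $\hat\gamma=O(\ln|N|)$, a small complex displacement of $\tau$ costs at most a factor $|N|^{1/4}$. The integrand of Eq. (10) is then $O(|N|^{-5/4}\ln^k|N|)$, and the integral converges uniformly.

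## IV. Effect of the higher Fock states at the crossover point

We consider three flavor structures.

**(NS)** A nonsinglet combination with input $h_q$.

**(S)** The singlet combination with input $(h_q,h_g)$.

**(M)** The mixture $X=X_{\rm S}+\kappa X_{\rm NS}$, where both terms have the same quark input $h_q$ and $\kappa\ne-1$.

**Theorem.** *Fix $\zeta$ and $t$. Suppose that the input is admissible and does not vanish almost everywhere in $\zeta<x<1$. Then $X(\tau)$ has only finitely many zeros in every bounded interval of $\tau\ge0$. At LO this holds in all three cases. In cases (NS) and (S) it holds under the general conditions (11), and hence at NLO in the $\overline{\rm CS}$ scheme.*

By linearity, two admissible inputs that give the same $X$ on any interval of scales coincide in the DGLAP region. In cases (S) and (M) this includes the gluon GPD.

### A. Support and decay rate

We say that a holomorphic function $f$ has *finite type* if

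$$|f(N)|\le{\rm const}\,|N|^le^{\sigma\,\mathrm{Re}N} \tag{12}$$

in the half-plane, for some $l,\sigma\ge0$. Define

$$\sigma(f)=\max\Big\{0,\ \limsup_{N\to+\infty}N^{-1}\ln|f(N)|\Big\}.$$

Then Eq. (12) holds with $\sigma=\sigma(f)$. To see this, apply the Phragmén–Lindelöf principle [16] to $fN^{-l}e^{-(\sigma(f)+\epsilon)N}$, first in the two quadrants and then in the half-plane, and let $\epsilon\to0$. In particular, $\sigma(f)=0$ means that $f$ is polynomially bounded.

Let $u_*$ be the upper end of the support of $h_q$, with $u_*=1$ if $h_q=0$. Then

$$\sigma(F_q)=\operatorname{arccosh}u_* . \tag{13}$$

The inequality $\le$ follows from Eq. (7). Conversely, the bound (12) on $F_q$ forces $G$ to vanish for $\varphi>\sigma$, by the Paley–Wiener theorem. Equation (8) then gives $h_q=0$ for $u>\cosh\sigma$. In the same way, $\sigma(F_g)=0$ implies $h_g'=0$, and hence $h_g=0$.

The next statement, proved in Appendix A, connects the type with the scale dependence.

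**Lemma.** *Let $\lambda(N)=-A\ln N+B+O(1/N)$ be holomorphic, with $A>0$ and $B$ real. Let $f$ have finite type, and let $r(N,\tau)$ be holomorphic in $N$ with $|r|\le{\rm const}\,e^{-b\tau}|N|^le^{\sigma(f)\mathrm{Re}N}$. For large $\tau$ put $I(\tau)=\int_{(c)}(f+r)\,e^{\tau\lambda}$. Then*

$$\mathcal R_A[I]\equiv\limsup_{\tau\to\infty}\frac{A\tau}{e}\,|I(\tau)|^{1/(A\tau)}=e^{B/A}\sigma(f). \tag{14}$$

*If $\sigma(f)=0$, then $I(\tau)=0$ for all large $\tau$.*

### B. Separation of the quark and gluon modes

For large $c$, the eigenvalues of $\gamma(N)$ are holomorphic and satisfy

$$\lambda_q=\gamma_{qq}+O(N^{-2}),\qquad \lambda_g=\gamma_{gg}+O(N^{-2}).$$

They have the form required by the Lemma, with $A=2C_F$ and $A=2C_A$, respectively. The matrix of eigenvectors is

$$T=\begin{pmatrix}1&\gamma_{qg}/(\lambda_g-\gamma_{qq})\\ \gamma_{gq}/(\lambda_q-\gamma_{gg})&1\end{pmatrix}=1+O(1/N). \tag{15}$$

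For large $\tau$ we then have

$$X=I_q+I_g,\qquad I_i=\int_{(c)}(g_i+r_i)\,e^{\tau\lambda_i},\qquad g_i=\omega\,T_{qi}\,e^{m_i}f_i . \tag{16}$$

At LO this is immediate, with $f=T^{-1}F$ and $m_i=r_i=0$. Appendix B derives it under the conditions (11), with holomorphic functions satisfying

$$f=\big[1+O(|N|^{-1/2})\big]F,\qquad m_i=O(\ln|N|),\qquad |r_i|\le{\rm const}\,e^{-b\tau}|N|^l|f_i| . \tag{17}$$

The square bracket denotes a $2\times2$ matrix.

By Eq. (4), $|T_{qg}|$ is comparable to $1/(|N|\ln|N|)$. Every factor multiplying $f_i$ in $g_i$ is therefore bounded above and below by powers of $|N|$. Hence $\sigma(g_i)=\sigma(f_i)$, and the Lemma applies to both integrals. In case (NS) only $I_q$ is present, with $\lambda_q=\gamma_{qq}$ and $f_q=F_q$.

### C. Proof of the theorem

Suppose that $X$ has infinitely many zeros in a bounded interval. By analyticity, $X(\tau)=0$ for all $\tau\ge0$. We show that the input vanishes.

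**(NS)** The Lemma gives $\sigma(F_q)=0$, and Eq. (13) gives $h_q=0$.

**(S)** The Lemma implies $|I_g|\le({\rm const}/\tau)^{2C_A\tau}$ for large $\tau$. Since $C_A>C_F$,

$$\mathcal R_{2C_F}[I_g]=0. \tag{18}$$

From $I_q=-I_g$ and Eq. (14) we obtain $\sigma(f_q)=0$. The last part of the Lemma now shows that $I_q$ is exactly zero for large $\tau$. The same is then true of $I_g$, and Eq. (14) with $A=2C_A$ gives $\sigma(f_g)=0$. By Eq. (17), both components of $F$ are polynomially bounded. Thus $h_q=h_g=0$.

**(M)** Here we work at LO. The exponents $\lambda_q$ and $\gamma_{qq}$ have the same $A$ and $B$, so we first combine the corresponding integrals. Appendix A provides a holomorphic map $\chi$ with

$$\lambda_q(\chi(N))=\gamma_{qq}(N),\qquad \chi=N+O(1/N),\qquad \chi'=1+O(1/N). \tag{19}$$

Changing variables in $I_q$ and straightening the contour gives, for large $\tau$,

$$X=\int_{(c)}\tilde g\,e^{\tau\gamma_{qq}}+I_g,\qquad \tilde g=\kappa\,\omega F_q+\chi'\,(g_q\circ\chi).$$

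The argument used for (S) now yields $\sigma(\tilde g)=\sigma(g_g)=0$. Since $\omega F_q=g_q+g_g$, the function $\kappa g_q+\chi'(g_q\circ\chi)$ is polynomially bounded.

Put $\sigma=\sigma(g_q)$. For sufficiently large $l$ the quantity

$$M(R)=\sup_{\mathrm{Re}N\ge R}|N|^{-l}e^{-\sigma\mathrm{Re}N}|g_q(N)|$$

is finite. By Eq. (19) and Cauchy's estimate, $|\chi'(g_q\circ\chi)-g_q|$ is at most ${\rm const}/|N|$ times the maximum of $|g_q|$ on the unit disc around $N$. Therefore

$$|1+\kappa|\,M(R)\le{\rm const}\,\big[R^{-1}M(R-1)+e^{-\sigma R}\big].$$

For large $R$ this implies

$$e^{\sigma R}M(R)\le\tfrac12\,e^{\sigma(R-1)}M(R-1)+{\rm const}.$$

Hence $e^{\sigma R}M(R)$ is bounded, which means that $g_q$ is polynomially bounded. As before, $h_q=h_g=0$. This completes the proof.

### D. Decay law and inversion

In case (NS) at LO, set

$$s=C_F\tau,\qquad \nu=e^{3/4-\gamma_E}.$$

Equations (13) and (14) give

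$$\limsup_{s\to\infty}\frac{2s}{e}\,|X|^{1/(2s)}=\nu\operatorname{arccosh}u_* . \tag{20}$$

Kirch, Manashov and Schäfer [11] showed that a GPD in the DGLAP region decreases faster than any power of $\alpha_s$. Equation (20) determines the rate at the crossover point, for inputs of either sign.

The input can also be recovered explicitly. With $\tau_n=n/(2C_F)$,

$$h_q(u)=-\frac1{2C_F}\int_{(c)}\psi^q_N(u)\,\gamma_{qq}'(N)\sum_{n\ge1}X(\tau_n)\,e^{-\tau_n\gamma_{qq}(N)} . \tag{21}$$

The sum is taken first, and the identity holds as a distribution on $u>1$. It is derived in Appendix A.

## V. Application to the pion GPD

Isospin symmetry and charge conjugation make the $C$-even $u$ and $d$ GPDs of the pion equal. Suppose that heavier flavors are absent at $\mu_0$, as in Ref. [5]. The charge-weighted quark input is then $\frac5{18}h_q$, where $h_q$ is the singlet input. Up to normalization, the DVCS amplitude is therefore of type (M), with

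$$1+\kappa=\frac5{18\langle e_q^2\rangle}.$$

Here $\langle e_q^2\rangle$ is the mean squared charge of the active flavors. This gives $\kappa=1/4$ for $n_f=3$. For $n_f=2$ or $4$ it gives $\kappa=0$, so the NLO statement applies too. The average of the proton and neutron amplitudes has the same structure, and their difference is of type (NS).

For the valence combination $u-\bar u$ in the $\pi^+$ we can also determine the sign. We work at LO and construct the kernel in

$$X(\tau)=\int_1^Uk_s(u)\,h_q(u)\,du,\qquad s>0. \tag{22}$$

Evolution operators at the crossover point have been studied numerically in Ref. [17].

Let $p=N+1/2$. Comparing derivatives and large-$N$ limits shows that

$$\frac{\gamma_{qq}}{C_F}=2\ln\frac{\nu}{p}+\int_0^\infty e^{-p\varphi}\rho(\varphi)\,d\varphi,\qquad \rho(\varphi)=\frac{\cosh\varphi}{\sinh(\varphi/2)}-\frac2\varphi\ge0 .$$

Thus $e^{\tau\gamma_{qq}}$ is the Laplace transform in $p$ of

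$$K=K_0+\sum_{n\ge1}\frac{s^n}{n!}\,K_0*\rho^{*n}\ \ge\ K_0,\qquad K_0(\varphi)=\frac{\nu^{2s}\varphi^{2s-1}}{\Gamma(2s)}, \tag{23}$$

where $*$ is convolution on the positive half-line. Likewise, $\omega$ is the transform of $2\cosh(\varphi/2)$.

We insert Eqs. (6) and (7) into Eq. (10) and substitute $\sinh(\varphi/2)=\sinh(\theta/2)\sin\alpha$. The result is $X=-\int J\,dh_q$, with

$$J(u)=\frac2\pi\int_0^{\pi/2}d\alpha\int_0^\varphi d\varphi'\,K(\varphi')\,\frac{\cosh[(\varphi-\varphi')/2]}{\cosh(\varphi/2)} .$$

Since $J(1)=0$, integration by parts gives $k_s=J'$. Using $\partial\varphi/\partial u=\tanh(\varphi/2)/(u-1)$ and writing $Y=2\sinh(\varphi/2)K$, we find

$$k_s(u)=\frac{2}{\pi(u-1)}\int_0^{\pi/2}d\alpha\;\frac{Y(\varphi)-\frac12\tanh(\varphi/2)\int_0^\varphi Y}{1+\cosh\varphi}. \tag{24}$$

To control the negative term, note that the Laplace transform of $Y$ is

$$e^{\tau\gamma_{qq}(p-1)}-e^{\tau\gamma_{qq}(p)}=e^{\tau\gamma_{qq}(p)}\big(e^{sD(p)}-1\big),\qquad D(p)=\frac1{p-1}+\frac1{p+1}.$$

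Here $D$ is the transform of $2\cosh\varphi$, and $e^{\tau\gamma_{qq}(p)}$ is that of $e^{-\varphi/2}K$. Expanding $e^{sD}-1$ shows that $Y=\cosh*\,Z$ for a positive function $Z$. Consequently

$$\int_0^\varphi Y=(\sinh*\,Z)(\varphi)<Y(\varphi).$$

The integrand of Eq. (24) is therefore at least $\varphi K_0(\varphi)/[2(1+u)]$. Concavity of $\operatorname{arcsinh}$ gives $\varphi\ge\theta\sin\alpha$. Integrating $\sin^{2s}\alpha$ and using the duplication formula for $\Gamma(2s)$, we obtain

$$k_s(u)\ge\frac{(\nu\theta/2)^{2s}}{\Gamma(s)\Gamma(s+1)\,(u^2-1)}>0 . \tag{25}$$

In the notation of Ref. [5], every nonnegative admissible valence input thus satisfies

$$\mathcal F_\pi(\zeta,\zeta,t;\mu)\ge\frac{\zeta}{2\,\Gamma(s)\Gamma(s+1)}\int_\zeta^1\frac{dx}{x(x-\zeta)}\Big[\nu\operatorname{arccosh}\sqrt{x/\zeta}\,\Big]^{2s}\mathcal F_\pi(\zeta,x,t;\mu_0) \tag{26}$$

for all $\mu>\mu_0$.

As a check, at first order $Y=2s\cosh\varphi$, and Eq. (24) reduces to $s/(u-1)$. For an input vanishing at the crossover this gives

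$$X=s\int_\zeta^1\frac{dx}{x-\zeta}\,\mathcal F_\pi(\zeta,x,t;\mu_0)+O(s^2).$$

This is the logarithmic part of the $q\bar qg$ contribution. It agrees with the collinear kernel in Eq. (15) of Ref. [8].

Finally, take as input the Gaussian $q\bar q$ overlap of Ref. [5], with quark mass $m>0$. It is smooth on $[\zeta,1]$ and hence admissible. Its integrand is a positive function times

$$\mathbf k_\perp\cdot\mathbf k'_\perp+m^2\ \ge\ m^2-\tfrac14(1-x')^2\boldsymbol\Delta_\perp^2 ,$$

where $x'=(x-\zeta)/(1-\zeta)$, $\mathbf k'_\perp=\mathbf k_\perp-(1-x')\boldsymbol\Delta_\perp$, and $\boldsymbol\Delta_\perp$ is the transverse momentum transfer. For $|\boldsymbol\Delta_\perp|\le2m$, Eq. (26) shows that the crossover value is strictly positive at every $\mu>\mu_0$.

For larger $|\boldsymbol\Delta_\perp|$ the input is still positive on some interval $u_1<u<U$. We split it at $u_1$ and choose $\operatorname{arccosh}u_1<\theta_1<\theta_2<\operatorname{arccosh}U$. For large $s$, Eq. (20) bounds the modulus of the lower part's contribution by $(e\nu\theta_1/2s)^{2s}$. By Eq. (25), the upper part contributes at least $(e\nu\theta_2/2s)^{2s}$. So for every $\zeta$ and $t$ in this model, the crossover value has finitely many zeros altogether and is positive beyond the last one.

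None of these results involves the fitted nonvalence constant $G_\pi$ of Ref. [5], because the ERBL region does not enter $X$. If the input is continuous at $x=\zeta$ and satisfies polynomiality and the form factor sum rule, evolution is known to preserve these properties [1,2].

## VI. Conclusion

We have shown that the nonzero crossover value found in Ref. [5] does not depend on the wavefunction, the kinematics or the hadron. In the flavor channels considered, a nonzero admissible DGLAP input gives a crossover value that vanishes only at isolated scales. Such exceptions do occur, since vanishing at finitely many scales imposes only finitely many linear conditions on the input.

The same theorem settles the uniqueness part of the deconvolution problem in these channels: a shadow GPD that persists over an interval of scales vanishes in the DGLAP region. If this happens for all $\zeta$, the covariant extension of Ref. [18] leaves only the $D$-term and similar terms confined to the ERBL region.

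Uniqueness does not imply stability. By Eq. (22), rapidly oscillating inputs give very small crossover values, so the practical difficulties found in Refs. [8,10] remain. We have not treated the off-diagonal NLO evolution of the $\overline{\rm MS}$ scheme, or the separation of an unknown strange input from the singlet. The nonlogarithmic $q\bar qg$ terms of Ref. [5] belong to the input here and were not recomputed.

## Appendix A: Proof of the Lemma and the inversion formula

Define $w(N)=e^{(B-\lambda(N))/A}$. Then $|w-N|\le L$ for a constant $L$, and $e^{\tau\lambda}=e^{B\tau}w^{-n}$ with $n=A\tau$. By Cauchy's estimate we may increase $c$ so that $c>2L$ and $|w'-1|\le1/2$. It follows that

$$|w(N)-w(N')|\ge\tfrac12|N-N'| . \tag{A1}$$

*Upper bound.* Let $\sigma=\sigma(f)$ and $a_n=\int_{(c)}fw^{-n}$, for real $n\ge l+2$. Move the contour to $\mathrm{Re}\,N=R$, where $|w|\ge|N|(1-L/R)$. This gives

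$$|a_n|\le{\rm const}\;e^{\sigma R}\,R^{\,l+1-n}\,(1-L/R)^{-n}. \tag{A2}$$

If $\sigma=0$, letting $R\to\infty$ gives $a_n=0$. The integral containing $r$ vanishes in the same way, which proves the Lemma in this case.

If $\sigma>0$, the choice $R=n/\sigma$ gives $|a_n|\le{\rm const}\,n^{l+1}(e\sigma/n)^n$. The part of $I$ containing $f$ therefore has $\mathcal R_A\le e^{B/A}\sigma$. The part containing $r$ has $\mathcal R_A\le e^{(B-b)/A}\sigma$.

*Lower bound.* Fix an integer $n_0\ge l+3$ and form the entire function $E(z)=\sum_{n\ge n_0}a_nz^{n-1}$, with the sum over integers. On a line $\mathrm{Re}\,N=R>2|z|+L$ the geometric series may be summed under the integral:

$$E(z)=\int_{(R)}f\,\frac{(z/w)^{n_0-1}}{w-z}.$$

Take $z=w(N_*)$ with $\mathrm{Re}\,N_*\ge c+1$ and move the contour back to $\mathrm{Re}\,N=c$. By Eq. (A1), the only pole crossed is the simple pole at $N_*$, and $|w-z|\ge1/2$ on the final contour. Hence

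$$f(N_*)=w'(N_*)\,E\big(w(N_*)\big)+O(|N_*|^{n_0-1}). \tag{A3}$$

Suppose that $|a_n|\le(e\sigma'/n)^n$ for all large integers $n$, with $0<\sigma'<\sigma$. By Stirling's formula, $E$ then has exponential type at most $\sigma'$. Equation (A3) on the real axis gives $\sigma(f)\le\sigma'$, a contradiction.

The part containing $f$ therefore has $\mathcal R_A=e^{B/A}\sigma$. The part containing $r$ has a strictly smaller rate and cannot change this value. This proves Eq. (14).

*Inversion.* Apply Eq. (A3) with $f=\omega F_q$ and $\lambda=\gamma_{qq}$. Then $a_n=e^{-B\tau_n}X(\tau_n)$, so

$$\omega F_q=-\frac{\gamma_{qq}'}{2C_F}\sum_{n\ge1}X(\tau_n)\,e^{-\tau_n\gamma_{qq}}$$

up to a holomorphic, polynomially bounded function. The terms with $n<n_0$ are also of that kind.

Such a function does not contribute to Eq. (9) at $\tau=0$ and $u>1$. To see this, integrate $\psi^q_N$ against a smooth test function with compact support in $(1,\infty)$. Repeated integration by parts with $(u^2-1)\partial_u^2\psi^q_N=N(N+1)\psi^q_N$ shows that the result decreases faster than any power of $|N|$ throughout the half-plane. The contour can then be closed to the right. This proves Eq. (21).

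*The map $\chi$.* Let $w_q$ and $w_0$ be the functions $w$ belonging to $\lambda_q$ and $\gamma_{qq}$. Then $w_q-w_0=O(1/N)$. Since $|w_q'-1|\le1/2$, the map $\chi\mapsto\chi-w_q(\chi)+w_0(N)$ is a contraction of the unit disc around $N$ when $\mathrm{Re}\,N$ is large. Its fixed point is holomorphic in $N$ and obeys $|\chi-N|\le2|w_q(N)-w_0(N)|$. Cauchy's estimate gives the bound on $\chi'$ in Eq. (19).

## Appendix B: Evolution beyond leading order

We use Levinson's method of asymptotic integration [19], keeping the estimates uniform in $N$. Let $\Lambda_q,\Lambda_g$ be the diagonal entries of $T^{-1}\hat\gamma T$, and let $\epsilon_{qg},\epsilon_{gq}$ be its off-diagonal entries. At $a=0$ this matrix is ${\rm diag}(\lambda_q,\lambda_g)$. Equation (11) and holomorphy in $a$ therefore give

$$\Lambda_i=\lambda_i+O(a\ln|N|),\qquad \epsilon_{ij}=O(a|N|^{-1/2}).$$

Put $\delta=\Lambda_q-\Lambda_g$. Since $A_g>A_q$ on $[0,a_0]$, we have $\mathrm{Re}\,\delta\ge2b$ for all $\tau\ge0$ once $c$ is large.

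We seek two solutions $v_i=\exp\big(\int_0^\tau\Lambda_i\big)\,Tz^{(i)}$ of the evolution equation. For $i=q$ we impose

$$z_q=1-\int_\tau^\infty\epsilon_{qg}z_g\,d\tau',\qquad z_g=\int_0^\tau e^{-\int_{\tau'}^\tau\delta}\,\epsilon_{gq}z_q\,d\tau' .$$

For $i=g$ we impose

$$z_g=1-\int_\tau^\infty\epsilon_{gq}z_q\,d\tau',\qquad z_q=-\int_\tau^\infty e^{-\int_\tau^{\tau'}\delta}\,\epsilon_{qg}z_g\,d\tau' .$$

Differentiation verifies the evolution equation in both cases.

Because $a=a_0e^{-b\tau}$ and $\mathrm{Re}\,\delta\ge2b$, each integral is bounded by ${\rm const}\,e^{-b\tau}|N|^{-1/2}\sup|z|$. For large $c$, iteration converges uniformly. The solutions are therefore holomorphic in $N$, and

$$z^{(i)}_j=\delta_{ij}+O(e^{-b\tau}|N|^{-1/2}).$$

At $\tau=0$ the matrix $(v_q,v_g)$ equals $1+O(|N|^{-1/2})$. Hence $V=f_qv_q+f_gv_g$, with $f$ as in Eq. (17). Moreover,

$$\int_0^\tau\Lambda_i\,d\tau'=\tau\lambda_i+m_i+O(e^{-b\tau}\ln|N|),\qquad m_i=\int_0^\infty(\Lambda_i-\lambda_i)\,d\tau'=O(\ln|N|).$$

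Using $|e^y-1|\le|y|e^{|y|}$ and $\mathcal C=(1,0)+O(a\ln^k|N|)$, we find for some $l$

$$\mathcal C\cdot v_i=e^{\tau\lambda_i}\big[T_{qi}\,e^{m_i}+O(e^{-b\tau}|N|^l)\big].$$

Substitution in Eq. (10) gives Eqs. (16) and (17). The nonsinglet case is the same calculation with $T=z=1$.

## References

[1] D. Müller et al., Fortsch. Phys. **42**, 101 (1994); X. Ji, Phys. Rev. Lett. **78**, 610 (1997); A. V. Radyushkin, Phys. Rev. D **56**, 5524 (1997).

[2] M. Diehl, Phys. Rept. **388**, 41 (2003).

[3] M. Diehl, T. Feldmann, R. Jakob and P. Kroll, Nucl. Phys. B **596**, 33 (2001); S. J. Brodsky, M. Diehl and D. S. Hwang, Nucl. Phys. B **596**, 99 (2001).

[4] B. C. Tiburzi and G. A. Miller, arXiv:hep-ph/0210305.

[5] C.-R. Ji, Y. Mishchenko and A. Radyushkin, arXiv:hep-ph/0603198.

[6] S. Puhan, S. Sharma and N. Kumar, arXiv:2611.13805.

[7] A. Freund, Phys. Lett. B **472**, 412 (2000).

[8] V. Bertone, H. Dutrieux, C. Mezrag, H. Moutarde and P. Sznajder, arXiv:2104.03836.

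[9] E. Moffat et al., Phys. Rev. D **108**, 036027 (2023).

[10] I. Cloët, E. Constantinescu, A. Ganguli, E. Moffat and J. Terry, arXiv:2612.00206.

[11] A. Manashov, M. Kirch and A. Schäfer, arXiv:hep-ph/0503109; M. Kirch, A. Manashov and A. Schäfer, arXiv:hep-ph/0509330.

[12] D. Müller and A. Schäfer, arXiv:hep-ph/0509204.

[13] A. Shuvaev, Phys. Rev. D **60**, 116005 (1999).

[14] K. Kumerički, D. Müller, K. Passek-Kumerički and A. Schäfer, arXiv:hep-ph/0605237.

[15] G. Curci, W. Furmanski and R. Petronzio, Nucl. Phys. B **175**, 27 (1980); W. Furmanski and R. Petronzio, Phys. Lett. B **97**, 437 (1980).

[16] R. P. Boas, *Entire Functions* (Academic Press, New York, 1954).

[17] H. Dutrieux, M. Winn and V. Bertone, arXiv:2302.07861.

[18] N. Chouika, C. Mezrag, H. Moutarde and J. Rodríguez-Quintero, Eur. Phys. J. C **77**, 906 (2017).

[19] N. Levinson, Duke Math. J. **15**, 111 (1948).
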